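\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,textcomp}
\usepackage[left=2.5cm,top=3cm,right=2.5cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{openproblem}{Open Problem}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cent}{\mbox{\textcent}}
\newcommand{\dollar}{\$}
\newcommand{\Sn}{\mathrm{S}^{\neq}}
\newcommand{\Se}{\mathrm{S}^{=}}
\newcommand{\cl}[1]{\mathrm{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathtt{T}}

\title{Languages recognized by two-way nondeterministic\\ quantum finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
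\maketitle

\begin{abstract}
Yakary{\i}lmaz and Say proved that one-way nondeterministic quantum finite automata recognize exactly the exclusive stochastic languages, and asked whether a two-way head adds power. We extend their characterization to two-way automata of the Kondacs-Watrous type, and to two-way automata with a classical head. The extension is exact for every field of amplitudes. The exclusive stochastic languages form a strict hierarchy indexed by transcendence degree, and a two-way head raises a Kondacs-Watrous automaton by exactly one level. We then show that the characterization fails for general two-way quantum automata. One such machine, with rational amplitudes, recognizes a language that is neither exclusive stochastic nor the complement of such a language, and its one-sided error can be made arbitrarily small. It follows that nondeterministic quantum computation is strictly stronger than its classical counting counterpart in constant space.
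\end{abstract}

\section{Introduction}

Whether a finite automaton profits from revisiting its input depends on the kind of machine, and on how its answers are read. Probabilistic finite automata (PFA's) with a cutpoint recognize the stochastic languages, whether they are one-way or two-way \cite{Ka89}. For quantum finite automata (QFA's) with a cutpoint, the mere ability to pause the head leads outside that class \cite{YS11}.

Three two-way QFA models are in common use. In the model of Kondacs and Watrous \cite{KW97}, the head can be in a superposition of positions, and the evolution is unitary apart from a test for halting. In the model of Ambainis and Watrous \cite{AW02}, arbitrary measurements are allowed, but the head is classical. The general model of Yakary{\i}lmaz and Say \cite{YS11} has both a quantum head and arbitrary quantum operations. Its authors conjectured that their definition is more powerful than the earlier ones for some space bounds.

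We consider \emph{nondeterministic} machines, whose language consists of the strings accepted with nonzero probability. One-way nondeterministic QFA's can recognize nonregular languages \cite{BC01,NIHK02}. The main theorem of \cite{YS10} identifies their class NQL with the class $\Sn$ of exclusive stochastic languages, and Open Problem 7 of that paper asks whether two-way machines can do more. Yamakami \cite{Ya16} later studied two-way Kondacs-Watrous automata under several acceptance criteria, including this one. Remscrim \cite{Re20} gave one-sided error algorithms with a classical head for the word problems of many linear groups. Recent work has determined state costs of simulating one-way QFA's classically \cite{CW26}. We know of no earlier characterization of the nondeterministic two-way Kondacs-Watrous class, and of no earlier language outside $\Sn$ that has a nondeterministic two-way QFA of any kind.

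In this paper, we answer the question for all three models. Let $\Sn_r$ be the part of $\Sn$ that can be defined with $r$ algebraically independent numbers. We prove that $\Sn_0\subsetneq\Sn_1\subsetneq\cdots$, that the union of these classes is $\Sn$, and that nondeterministic machines have the following power.

\begin{center}
\begin{tabular}{l|c|c}
 & amplitudes from a field of & unrestricted\\
 & transcendence degree $r$ & amplitudes\\ \hline
one-way Kondacs-Watrous & $\Sn_r$ & $\Sn$ \cite{YS10}\\
two-way, classical head & $\Sn_r$ & $\Sn$\\
two-way Kondacs-Watrous & $\Sn_{r+1}$ & $\Sn$\\
two-way, general & not contained in $\Sn$ & properly contains $\Sn$
\end{tabular}
\end{center}

The third row strengthens the theorem of \cite{YS10}. The reason for it is that the running time of a Kondacs-Watrous machine acts as one additional transcendental number. The fourth row shows where the theorem stops being true. The outcomes of intermediate measurements act as noncommuting variables, and no commutative field can replace them.

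Some of our tools have close predecessors. Two-way probabilistic and weighted automata were reduced to one-way automata in \cite{Ka89,AB94,DL18}, and the second row of the table is a routine extension of that work. Amplitudes were treated as indeterminates in \cite{ADH97,YY99}. Interference controlled by arrival times goes back to \cite{KW97}. Our lower bound adapts Chevalley's use of exterior powers \cite{Bo91}, and the theory of linear representations of wreath products \cite[Chapter 10]{We73}, to semigroups presented by automata.

Section 2 fixes the models and the language classes. Section 3 proves the characterizations. Section 4 develops a method for showing that a language lies outside $\Sn_r$ or $\Sn$, and Section 5 applies it to general two-way QFA's. Section 6 discusses space complexity and lists the remaining questions.

\section{Preliminaries}

\subsection{Automata}

An input $w\in\Sigma^*$ is written on the tape as $\tau_0\cdots\tau_{|w|+1}=\cent w\dollar$. We put $\Gamma=\Sigma\cup\{\cent,\dollar\}$. The letter $K$ always denotes a subfield of $\R$. A field is \emph{formally real} if a sum of squares in it vanishes only when every term does. The fields $K$ and $K(z_1,\ldots,z_r)$ have this property.

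\begin{definition}
A \emph{generalized probabilistic finite automaton} (GPFA) over a field $F$ consists of a row vector $\lambda$, square matrices $A_\sigma$ ($\sigma\in\Sigma$), and a column vector $\gamma$, all over $F$. It computes the function $f(w)=\lambda A_w\gamma$, where $A_w=A_{w_1}\cdots A_{w_{|w|}}$. Its \emph{support} is $\{w\mid f(w)\neq0\}$.
\end{definition}

Direct sums and Kronecker products show that these functions are closed under pointwise addition and multiplication.

\begin{definition}[\cite{YS11}]
A \emph{two-way quantum finite automaton} (2QFA) has a finite state set $Q$, a start state $q_1$, and a finite register alphabet $\Omega$. The alphabet is partitioned into non-halting, accepting and rejecting symbols, $\Omega=\Omega_n\cup\Omega_a\cup\Omega_r$. Complex amplitudes $\delta(q,\sigma,q',d,\omega)$ define operators
\[
E_\omega\ket{q,i}=\sum_{q'\in Q}\ \sum_{d\in\{-1,0,1\}}\delta(q,\tau_i,q',d,\omega)\ket{q',i+d},
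\]
which must satisfy $\sum_\omega E_\omega^\dagger E_\omega=I$ on every input. The acceptance probability is
\[
\sum_{t\ge0}\ \sum_{\omega_1,\ldots,\omega_t\in\Omega_n}\ \sum_{\omega\in\Omega_a}
\bigl\|E_\omega E_{\omega_t}\cdots E_{\omega_1}\ket{q_1,0}\bigr\|^2 .
\]
The machine is \emph{over $K$} if the real and imaginary parts of its amplitudes lie in $K$.
\end{definition}

Following \cite{KW97}, we take head positions modulo $|w|+2$. The particular machines exhibited in Lemma \ref{lem:lower} and Theorem \ref{thm:general} never cross an end of the tape. No bound on the running time is assumed. We use the following special cases.

\begin{enumerate}
\item A \emph{two-way Kondacs-Watrous QFA} (2KWQFA) applies a unitary operator $U$, and then observes whether its state is non-halting, accepting or rejecting. It is a 2QFA with the three operators $P_{non}U$, $P_{acc}U$ and $P_{rej}U$. In particular, $|\Omega_n|=1$. It is \emph{1.5-way} if its head never moves left and never passes $\dollar$.
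\item A 2QFA has a \emph{classical head} if the register symbol $\omega$ determines the move $d=d(\omega)$. This covers the machines of \cite{AW02}, since classical states and measurement outcomes can be written in the register.
\item A \emph{one-way KWQFA} applies a unitary matrix $U_\sigma$ and the above observation once on each cell, from left to right. It rejects if it has not halted after $\dollar$. It is thus a machine with a classical head.
\end{enumerate}

A 2QFA over $K$ can be given real amplitudes in $K$ by splitting each state into a real and an imaginary part. This preserves the acceptance probability, the register alphabet, and the property of having a classical head.

\subsection{Languages}

\begin{definition}[\cite{Pa71}]
The class $\Sn$ of \emph{exclusive stochastic languages} consists of the sets of strings on which the acceptance probability of a PFA differs from a given cutpoint. Their complements form the class $\Se$.
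\end{definition}

\begin{definition}
$\Sn(F)$ is the class of supports of GPFA's over $F$. We put $\Sn_r=\Sn(\Q(z_1,\ldots,z_r))$ for $r\geq0$, and $\Sn_\infty=\bigcup_r\Sn_r$. By convention, $\infty+1=\infty$.
\end{definition}

\begin{definition}
A machine recognizes $L$ \emph{with cutpoint $0$} if $L$ is the set of strings that it accepts with nonzero probability. For machines over $K$, the resulting classes are $\cl{NQL}_K$ (one-way KWQFA's), $\cl{1.5NQL}_K$ (1.5-way KWQFA's), $\cl{2NQL}_K$ (2KWQFA's), $\cl{2NQCL}_K$ (classical head), and $\cl{2NQAL}_K$ (all 2QFA's). We omit the subscript when $K=\R$, that is, when all complex amplitudes are allowed.
\end{definition}

\begin{fact}[\cite{Tu69,Pa71}]\label{fact:support}
$\Sn=\Sn(\R)$.
\end{fact}

\begin{fact}[\cite{Di71}]\label{fact:dieu}
For every $L\in\Se$ there is an $n\geq1$ with the following property. For all strings $u,t,v$, if $ut^iv\in L$ for $0\le i<n$, then $ut^iv\in L$ for all $i\geq 0$.
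\end{fact}

The next observation is a standard restriction of scalars.

\begin{lemma}\label{lem:field}
If $F$ has characteristic $0$ and transcendence degree $r\le\infty$ over $\Q$, then $\Sn(F)=\Sn_r$. In particular, $\Sn=\Sn_\infty$.
\end{lemma}

\begin{proof}
For every finite $s\le r$, the field $F_s=\Q(z_1,\ldots,z_s)$ embeds in $F$. Hence $\Sn_r\subseteq\Sn(F)$.

Conversely, the entries of a GPFA over $F$ generate a finite extension of some $F_s$ with $s\le r$. Fix a basis of this extension, and replace each entry by the matrix of multiplication by it. This shows that the coordinates $f_j(w)$ of $f(w)$ are computed by GPFA's over $F_s$. So is $\sum_jf_j(w)^2$, which has the same support as $f$ because $F_s$ is formally real. The last claim follows from Fact \ref{fact:support}.
\end{proof}

\section{Languages Recognized with a Two-way Head}

\subsection{Two-way weighted computations}

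We begin with two lemmas that turn a two-way linear computation into a GPFA. Positions outside the tape are regarded as holding a blank symbol $\square$.

\begin{lemma}\label{lem:det}
Let $Q$ be a finite set. For each $w$, let $G(w)$ be a matrix over $F$ indexed by $Q\times\{0,\ldots,|w|+1\}$. Suppose that its entry in row $(q,i)$ and column $(p,j)$ is zero if $|i-j|>2$, and is otherwise a fixed function of $q$, $p$, $j-i$ and $\tau_{i-2},\ldots,\tau_{i+2}$. Then a GPFA over $F$ computes $\det G(w)$.
\end{lemma}

\begin{proof}
Order the indices first by cell and then by state. We build the permutations in the Leibniz formula by assigning columns to the rows in this order, always within a distance of two cells.

Just before cell $i$ is treated, no column beyond cell $i+1$ is in use. The assignment can be completed only if all columns before cell $i-2$ are in use, and we discard it otherwise. The used columns are therefore described by a set $X\subseteq Q\times\{-2,-1,0,1\}$, with positions taken relative to $i$.

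To treat cell $i$, choose an injection of its rows into the free columns of cells $i-2,\ldots,i+2$ that leaves no free column in cell $i-2$. A newly used column creates one inversion with each larger column used earlier, and all such columns lie in these five cells. So the next set $X'$, the change of sign, and the product of the chosen entries depend only on $X$, the injection, and $\tau_{i-2},\ldots,\tau_{i+2}$. Summing over the injections gives a weight for passing from $X$ to $X'$.

Let the states of the GPFA record $X$ and the last four symbols read. Treat cell $i$, if it exists, upon reading $\tau_{i+2}$. We obtain $\det G(w)=\lambda A_{\cent}A_wA_{\dollar}A_\square A_\square\gamma$, and the fixed factors can be absorbed into $\lambda$ and $\gamma$.
\end{proof}

A \emph{two-way weighted automaton} over $F$ has a finite state set, a start state $q_1$, a set of \emph{target} states, and weights $\mu(q,\sigma,q',d)\in F$. Moves that leave the tape have weight zero. On input $w$ it defines a matrix $W=W(w)$, whose column $(q,i)$ has the entry $\mu(q,\tau_i,q',d)$ in row $(q',i+d)$.

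\begin{lemma}\label{lem:weighted}
Let $F$ be formally real, and suppose that $I-W(w)$ is invertible for every $w$. Let $L$ be the set of all $w$ for which $\xi=(I-W(w))^{-1}\ket{q_1,0}$ has a nonzero coordinate at some configuration with a target state. Then $L\in\Sn(F)$.
\end{lemma}

\begin{proof}
Delete row $(q_1,0)$ from $I-W$. The kernel of the remaining matrix is the line spanned by $\xi$. Append the unit row $\bra{q,i}$ for every target state $q$ and every cell $i$, and call the result $B$. Then $\ker B=0$ if and only if $w\in L$.

Since $F$ is formally real, $B^\T B$ has the same kernel as $B$. Hence $w\in L$ if and only if $\det(B^\T B)\neq0$.

Column $(q,i)$ of $B$ is supported on rows belonging to cells $i-1,i,i+1$. It is determined by $q$ and $\tau_i$, except for the deleted row, whose presence among those rows can be read from $\tau_{i-1}$ and $\tau_i$. Therefore $B^\T B$ satisfies the hypothesis of Lemma \ref{lem:det}.
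\end{proof}

A weighted automaton can imitate a move around the circular tape by means of \emph{carrier} states. A move to the left from $\cent$ into state $p$ is replaced by a move into a new state $p^{\rightarrow}$. This state walks right to $\dollar$ and there changes into $p$, each step having weight $1$. Moves to the right from $\dollar$ are treated symmetrically.

\subsection{A characterization of 2NQL}

\begin{lemma}\label{lem:upper}
If a 2QFA over $K$ with $|\Omega_n|=1$ recognizes $L$ with cutpoint $0$, then $L\in\Sn(K(z))$.
\end{lemma}

\begin{proof}
Assume that the amplitudes are real, and let $\Omega_n=\{n\}$. We define a weighted automaton over $K(z)$. Its states are those in $Q$, the target states $Q\times\Omega_a$, and the necessary carriers. For each move $d$, the transition from $q$ to $q'$ has weight $z\,\delta(q,\sigma,q',d,n)$. The transition from $q$ to $(q',\omega)$ has weight $z\,\delta(q,\sigma,q',d,\omega)$. Target states have no outgoing transitions.

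At $z=0$ only the transitions out of carriers remain, so $W$ becomes nilpotent. Thus $I-W$ is invertible over $K[[z]]$, with inverse $\sum_sW^s$, and hence also over $K(z)$. The coordinate of $\xi$ at $((q,\omega),i)$ is
\[
\sum_{t\geq0}z^{t+1}\bra{q,i}E_\omega E_n^{\,t}\ket{q_1,0}.
\]
The acceptance probability is the sum of the squares of all the coefficients of all these series. It is nonzero exactly when one of the series is nonzero, so Lemma \ref{lem:weighted} applies.
\end{proof}

For the converse, we must embed arbitrary matrices in orthogonal ones. The embedding in \cite{YS10} takes square roots. The following one stays inside $K$.

\begin{lemma}\label{lem:dilation}
Let $B_\sigma$ ($\sigma\in\Gamma$) be matrices over $K$ of a common size. There are a positive $c\in K$ and matrices $C_\sigma$ over $K$, also of a common size, such that
\[
c^2B_\sigma^\T B_\sigma+C_\sigma^\T C_\sigma=I\qquad\text{for all }\sigma .
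\]
Moreover, a matrix over $K$ with orthonormal columns can be completed to an orthogonal matrix over $K$.
\end{lemma}

\begin{proof}
Let $N$ be the sum of the squares of all entries of all the $B_\sigma$, and put $c=2/(N+1)$. Then $c^{-2}=N+(\frac{N-1}{2})^2$. Every row $b$ of $B_\sigma$ satisfies Lagrange's identity
\[
\|b\|^2\|v\|^2-(bv)^2=\sum_{j<l}(b_jv_l-b_lv_j)^2 .
\]
It follows that $\|v\|^2-c^2\|B_\sigma v\|^2$ is a sum of squares of linear forms in $v$ with coefficients in $K$. Take these forms as the rows of $C_\sigma$, adding zero rows as needed.

For the last claim, let $v_1,v_2,\ldots$ be the given columns. Suppose that the first $k-1$ columns of an orthogonal matrix $O$ over $K$ are $v_1,\ldots,v_{k-1}$. Let $u$ be its $k$th column minus $v_k$. If $u\neq0$, the reflection $I-2uu^\T/(u^\T u)$ fixes $v_1,\ldots,v_{k-1}$ and sends the $k$th column to $v_k$. Induction on $k$ completes the proof.
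\end{proof}

\begin{lemma}\label{lem:lower}
$\Sn(K(z))\subseteq\cl{1.5NQL}_K$ and $\Sn(K)\subseteq\cl{NQL}_K$.
\end{lemma}

\begin{proof}
Take a GPFA over $K(z)$. Clearing denominators does not change its support, so assume that its entries are polynomials of degree at most $D$. Let $A_{\cent}$ have first row $\lambda$, and let $A_{\dollar}$ have first column $\gamma$, all their other entries being zero. Then $f(w)=(A_{\cent}A_wA_{\dollar})[1,1]$. Write $A_\sigma=\sum_{j=0}^Dz^jA_{\sigma,j}$.

The non-halting states of our machine are the pairs $(i,j)$, where $i$ is a state of the GPFA and $0\le j\le D$. The start state is $(1,0)$, and there is one accepting state $q_a$. Let $B_\sigma$ have a column for each non-halting state, and a row for each non-halting state and for $q_a$. Its column $(i,j)$ contains
\begin{enumerate}
\item the entry $1$ in row $(i,j+1)$, if $j<D$;
\item the entry $A_{\sigma,j}[i,i']$ in row $(i',0)$, if $\sigma\neq\dollar$;
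\item the entry $A_{\dollar,j}[i,1]$ in row $q_a$, if $\sigma=\dollar$.
\end{enumerate}
All other entries are zero. Apply Lemma \ref{lem:dilation}, and index the rows of $C_\sigma$ by new rejecting states. Complete $\binom{cB_\sigma}{C_\sigma}$ to an orthogonal matrix $U_\sigma$ over $K$.

On symbol $\sigma$, the machine applies $U_\sigma$. Its head moves right on entering a state $(i,0)$, and stays put on entering any other state. One step is a block diagonal orthogonal matrix followed by a permutation of the configurations, so it is unitary.

A path to $q_a$ that uses the coefficient of $z^{j}$ at a cell spends $j+1$ steps on that cell. Therefore the amplitude of $\ket{q_a,|w|+1}$ after $|w|+2+k$ steps is $c^{|w|+2+k}$ times the coefficient of $z^k$ in $f(w)$. There are no other accepting amplitudes. The machine thus accepts with nonzero probability if and only if $f(w)\neq0$.

For a GPFA over $K$ we have $D=0$, and the machine is a one-way KWQFA.
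\end{proof}

\begin{lemma}\label{lem:classical}
$\cl{2NQCL}_K\subseteq\Sn(K)$.
\end{lemma}

\begin{proof}
Assume real amplitudes, and let $e_{\sigma,\omega}[q',q]=\delta(q,\sigma,q',d(\omega),\omega)$. A string of register symbols determines the path of the head and an unnormalized state $\psi\in K^Q$.

We follow $\psi\otimes\psi$ with a weighted automaton whose states are $Q\times Q$, one target state, and carriers. On symbol $\sigma$, the move $d$ has the weight matrix
\[
\sum_{\omega\in\Omega_n,\ d(\omega)=d}e_{\sigma,\omega}\otimes e_{\sigma,\omega}.
\]
The target has no outgoing transitions. It is entered from $(q,p)$, without moving, with weight $\sum_{\omega\in\Omega_a}(e_{\sigma,\omega}^\T e_{\sigma,\omega})[q,p]$.

Multiply all weights, including those of the carriers, by a rational $\eta>0$ so small that every column of every $W(w)$ has absolute sum at most $\frac12$. Then $(I-W)^{-1}=\sum_sW^s$. The target coordinate at cell $i$ is the sum of the probabilities of the accepting register strings whose last step is made on cell $i$, each multiplied by a power of $\eta$. No cancellation is possible, so Lemma \ref{lem:weighted} gives the result.
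\end{proof}

The transcendence degree of $K(z)$ exceeds that of $K$ by one. Lemmas \ref{lem:field}, \ref{lem:upper}, \ref{lem:lower} and \ref{lem:classical} now yield our main characterization.

\begin{theorem}\label{thm:main}
Let $K\subseteq\R$ be a field of transcendence degree $r\le\infty$ over $\Q$. Then
\[
\cl{NQL}_K=\cl{2NQCL}_K=\Sn_r
\qquad\text{and}\qquad
\cl{1.5NQL}_K=\cl{2NQL}_K=\Sn_{r+1}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
$\Sn=\cl{NQL}=\cl{1.5NQL}=\cl{2NQL}=\cl{2NQCL}$.
\end{corollary}

\section{Languages outside $\Sn_r$ and $\Sn$}

We now show that a GPFA which tests certain polynomials for zero must contain a faithful matrix representation of a polynomial ring. Two cases are treated together.
\begin{enumerate}
\item $M$ is the free abelian group on $z_1,\ldots,z_k$, where $k\geq1$, and $H=M$.
\item $M$ is the free monoid $\{x,y\}^*$, and $H=\{x,y\}^+$.
\end{enumerate}
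In both cases the ring $R=\Z[M]$ has no zero divisors, and $gH$ is a subsemigroup of $M$ for every $g\in M$. The set $R\times M$ is a monoid under
\[
(p,h)(p',h')=(p+hp',\,hh'),
\]
and it acts on $R$ by $(p,h)\cdot q=p+hq$.

\begin{definition}
A subsemigroup $\mathcal S$ of $R\times M$ is \emph{rich over} a subsemigroup $H'$ of $M$ if
\begin{enumerate}
\item[(R1)] $(0,h)\in\mathcal S$ and $(h,h)\in\mathcal S$ for every $h\in H'$, and
\item[(R2)] for every finite set $\mathcal P\subset R$, there is a $g\in H'$ such that $(gp,g)\in\mathcal S$ for all $p\in\mathcal P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:embedding}
Let $\mathcal W$ be a subsemigroup of $\Sigma^*$. Let $\varphi:\mathcal W\to R\times M$ be a homomorphism whose image is rich over $H$, and let $P(w)$ be the first component of $\varphi(w)$. Suppose that a GPFA over an algebraically closed field $F$ of characteristic $0$ satisfies
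\[
f(w)=0\iff P(w)=0\qquad\text{for all }w\in\mathcal W .
\]
Then, for some $g_0\in M$, the ring $\Z[g_0H]$ embeds in a ring of square matrices over $F$.
\end{lemma}

\begin{proof}
\emph{Step 1: passing to invertible matrices.}
Choose $e\in\mathcal W$ for which $A_e$ has minimal rank. By (R2), some $u\in\mathcal W$ has $\varphi(u)=(-gP(e),g)$ for some $g$. Then $P(ue)=0$, and $A_{ue}$ also has minimal rank. We may therefore assume that $\varphi(e)=(0,g_0)$.

Let $U$ be the column space of $A_e$, and put $\mathcal W'=e\mathcal W$. For $w\in\mathcal W'$, the space $A_wU$ lies in $U$, and its dimension is the rank of $A_{we}$. By minimality, $A_w$ restricts to an invertible map $\rho(w)$ of $U$. With $\gamma'=A_e\gamma\in U$, we have $\lambda\rho(w)\gamma'=f(we)$. Since $P(we)=P(w)$,
\[
\lambda\rho(w)\gamma'=0\iff P(w)=0\qquad\text{for all }w\in\mathcal W'.
\]
The image $\mathcal S=\varphi(\mathcal W')=(0,g_0)\varphi(\mathcal W)$ is rich over $H'=g_0H$. From now on, all words are taken from $\mathcal W'$.

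\medskip
\emph{Step 2: a representation of $\mathcal S$.}
For $q\in R$, let $Y_q$ be the span of the vectors $\rho(v)\gamma'$ with $P(v)=q$. Then $\rho(u)Y_q\subseteq Y_{\varphi(u)\cdot q}$. Let $d$ be the largest dimension of any $Y_q$. By (R1), some word has $P(v)\ne0$, so $d\ge1$. Put $\mathcal O=\{q\mid\dim Y_q=d\}$. As $\rho(u)$ is invertible,
\[
\varphi(u)\cdot q\in\mathcal O\quad\text{and}\quad\rho(u)Y_q=Y_{\varphi(u)\cdot q}\qquad\text{for }q\in\mathcal O .
\]

Distinct $q,q'\in\mathcal O$ have distinct spaces. To see this, use (R2) to choose $u$ with $\varphi(u)=(-gq,g)$. The functional $\lambda\rho(u)$ vanishes on $Y_q$. It does not vanish on $Y_{q'}$, because $g(q'-q)\neq0$.

The lines $\ell_q=\bigwedge^dY_q$ ($q\in\mathcal O$) in $\bigwedge^dU$ are therefore distinct. Let $V$ be their span. The map $\bigwedge^d\rho(u)$ sends $\ell_q$ to $\ell_{\varphi(u)\cdot q}$, so it restricts to an automorphism $\hat\rho(u)$ of $V$.

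Let $\mathcal A$ be the algebra of endomorphisms of $V$ that map each $\ell_q$ into itself, and let $\mathcal C$ be its commutant. In a basis chosen from these lines, $\mathcal A$ is a unital algebra of diagonal matrices. Such an algebra consists of the matrices that are scalar on each block of some partition of the basis. Hence $\mathcal A$ is also the commutant of $\mathcal C$.

We have $\hat\rho(u)^{-1}\mathcal A\hat\rho(u)\subseteq\mathcal A$, and equality holds by dimension. So conjugation $X\mapsto\hat\rho(u)X\hat\rho(u)^{-1}$ defines an element $\pi(u)\in\mathrm{GL}(\mathcal C)$. Moreover,
\[
\pi(u)=\pi(u')\iff\hat\rho(u')^{-1}\hat\rho(u)\in\mathcal A
\iff\varphi(u)\cdot q=\varphi(u')\cdot q\ \text{ for all }q\in\mathcal O .
\]
Thus $\pi$ may be regarded as a homomorphism $\mathcal S\to\mathrm{GL}(\mathcal C)$, and $\pi(p,h)=\pi(p',h)$ implies $p=p'$. We write $\pi(h)$ for $\pi(0,h)$.

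\medskip
\emph{Step 3: translations.}
For $m\in H'$, define $\theta_m=\pi(m,m)\pi(m)^{-1}$, which is possible by (R1). The element $(m,1)$ need not belong to $\mathcal S$. Suppose, however, that both $s$ and $s(m,1)$ do. The identity $s(m,m)=s(m,1)(0,m)$ then gives
\begin{equation}\label{eq:one}
\pi\bigl(s(m,1)\bigr)=\pi(s)\,\theta_m .
\end{equation}
Write $q\in\Z[H']$ as $\sum_{j=1}^l\epsilon_jm_j$, with $\epsilon_j=\pm1$ and $m_j\in H'$. Let $q_0=0,q_1,\ldots,q_l=q$ be the partial sums. Whenever $g\in H'$ satisfies $(gq_j,g)\in\mathcal S$ for all $j$, repeated use of (\ref{eq:one}) gives
\begin{equation}\label{eq:two}
\pi(gq,g)=\pi(g)\,\theta_{m_1}^{\epsilon_1}\cdots\theta_{m_l}^{\epsilon_l}.
\end{equation}
By (R2), a single $g$ serves any two expressions for $q$. The product of the $\theta$'s therefore depends only on $q$, and we call it $\theta(q)$. This defines a homomorphism from the additive group of $\Z[H']$ to $\mathrm{GL}(\mathcal C)$. It is injective, since $\theta(q)=1$ implies $\pi(gq,g)=\pi(0,g)$, and hence $gq=0$.

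Let $h\in H'$, and choose $g$ with $(ghq_j,g)\in\mathcal S$ for all $j$. Then also $(ghq_j,gh)=(ghq_j,g)(0,h)\in\mathcal S$. Applying (\ref{eq:two}) to the pair $q,gh$ and to the pair $hq,g$, we find
\[
\pi(g)\pi(h)\theta(q)=\pi(ghq,gh)=\pi(g)\theta(hq)\pi(h).
\]
Consequently,
\begin{equation}\label{eq:three}
\pi(h)\,\theta(q)\,\pi(h)^{-1}=\theta(hq).
\end{equation}

\medskip
\emph{Step 4: the embedding.}
The $F$-span $\mathcal B$ of the elements $\theta(q)$ is a finite-dimensional commutative algebra with identity. By (\ref{eq:three}), conjugation by $\pi(h)$ maps $\mathcal B$ injectively into itself, and so is an automorphism $\alpha_h$ of $\mathcal B$. Extend $h\mapsto\alpha_h$ to a ring homomorphism $\alpha:\Z[H']\to\mathrm{End}_F(\mathcal B)$. We show that $\alpha$ is injective.

Let $J$ be the nilradical of $\mathcal B$. Then $\mathcal B/J\cong F^n$ for some $n$, and the automorphisms of this algebra are the permutations of its coordinates. Choose $a\in H'$ with $a\neq1$, and put $N=n!$ and $b=a^{N+1}-a\neq0$. Since $\alpha_a^N$ acts trivially on $\mathcal B/J$,
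\[
\theta(b)=\alpha_a^N(\theta(a))\,\theta(a)^{-1}\in1+J .
\]
The logarithm, which is a finite series here, is a group isomorphism from $1+J$ to $J$, and it commutes with every $\alpha_h$. By (\ref{eq:three}), for all $p\in\Z[H']$ we have $\theta(pb)\in1+J$ and
\[
\log\theta(pb)=\alpha(p)\bigl(\log\theta(b)\bigr).
\]
If $\alpha(p)=0$, then $\theta(pb)=1$. This forces $pb=0$, and hence $p=0$.
\end{proof}

Our first application is a variant of the word problem of the wreath product $\Z\wr\Z^k$.

\begin{definition}
Let $M$ be the free abelian group on $z_1,\ldots,z_k$. Take an alphabet of $2k+2$ letters, which $\varphi$ maps to $(\pm1,1)$ and $(0,z_i^{\pm1})$. Extend $\varphi$ multiplicatively to all strings, and put $L_k=\{w\mid P(w)\neq0\}$.
\end{definition}

\begin{theorem}\label{thm:hierarchy}
$L_k\in\Sn_k\setminus\Sn_{k-1}$ for every $k\geq1$.
\end{theorem}

\begin{proof}
Representing $(p,h)$ by $\left(\begin{smallmatrix}h&p\\0&1\end{smallmatrix}\right)$ gives a two-state GPFA over $\Q(z_1,\ldots,z_k)$ that computes $P$.

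Suppose that $L_k\in\Sn_{k-1}$. The image of $\varphi$ is all of $R\times M$, which is rich. By Lemma \ref{lem:embedding}, $R$ embeds in the $D\times D$ matrices over an algebraically closed field $F$ of transcendence degree $k-1$. The image is commutative, so we may assume that it is upper triangular.

Each of the $D$ diagonal entries defines a ring homomorphism $R\to F$. None is injective, since $R$ contains $k$ algebraically independent elements. Choose a nonzero element of each kernel, and let $p$ be their product. The image of $p$ is strictly upper triangular, so the image of $p^D\neq0$ is zero. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:iff}
$\cl{NQL}_K=\cl{2NQL}_K$ if and only if $K$ has infinite transcendence degree. In particular, a 1.5-way KWQFA with rational amplitudes recognizes $L_1$ with cutpoint $0$, whereas no machine with a classical head and algebraic amplitudes does.
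\end{corollary}

The second application uses noncommuting variables. Consider the alphabet
\[
\{x,y\}\times\{x,y,xx,xy,yx,yy\}\times\{*,-1,0,1\}.
\]
A letter is \emph{closing} if its third component is not $*$. A \emph{block} is a string whose last letter is its only closing letter. For a block $t$, let $h(t)$ and $m(t)$ be the concatenations of its first and second components, respectively. Let $\epsilon(t)$ be the third component of its last letter. Every triple $(h,m,\epsilon)$ with $1\le|h|\le|m|\le2|h|$ and $\epsilon\in\{-1,0,1\}$ arises from some block.

\begin{definition}
Write a string $w$ uniquely as $t_1\cdots t_lw'$, where the $t_i$ are blocks and $w'$ has no closing letter. Put
\[
u_i=h(t_1)\cdots h(t_{i-1})\,m(t_i),\qquad
P(w)=\sum_{i=1}^l\epsilon(t_i)\,u_i\ \in\ \Z\langle x,y\rangle .
\]
We define $L_{free}=\{w\mid P(w)\neq0\}$.
\end{definition}

\begin{theorem}\label{thm:free}
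$L_{free}\notin\Sn\cup\Se$.
\end{theorem}

\begin{proof}
Let $\mathcal W$ consist of the nonempty concatenations of blocks. Define $\varphi$ on blocks by $\varphi(t)=(\epsilon(t)m(t),h(t))$, and extend it multiplicatively. Its first component is $P$. We check that its image is rich over $\{x,y\}^+$.

Single blocks give (R1). For (R2), choose $l,D\geq1$ such that every $p\in\mathcal P$ can be written as $\sum_{j=1}^l\epsilon_jm_j$, with $\epsilon_j\in\{-1,0,1\}$ and monomials $m_j$ of length at most $D$. Put $h_j=x^{2^{l-j}D}$ and $g=h_1\cdots h_l$. The length of $h_jh_{j+1}\cdots h_lm_j$ lies between $|h_j|$ and $2|h_j|$. So there is a block $t_j$ with
\[
h(t_j)=h_j,\qquad m(t_j)=h_jh_{j+1}\cdots h_lm_j,\qquad\epsilon(t_j)=\epsilon_j .
\]
These blocks satisfy $\varphi(t_1\cdots t_l)=(gp,g)$.

Suppose that $L_{free}\in\Sn$. By Fact \ref{fact:support} and Lemma \ref{lem:embedding}, some ring $\Z[g_0\{x,y\}^+]$ embeds in the $D'\times D'$ complex matrices. Let $n=D'^{\,2}+1$ and $a_i=g_0x^iy$, and consider the standard polynomial
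\[
\sum_{\nu\in\mathrm{Sym}(n)}\mathrm{sgn}(\nu)\,a_{\nu(1)}\cdots a_{\nu(n)} .
\]
It is nonzero, because the $a_i$ form a prefix code. Its image is zero, because an alternating $n$-linear map vanishes on a space of dimension less than $n$. This is a contradiction.

Suppose now that $L_{free}\in\Se$, and let $n$ be as in Fact \ref{fact:dieu}. Choose words with $\varphi(t)=(0,x)$, $\varphi(v)=(x,x)$, and, by (R2), $\varphi(u)=(-gx^{n+1},g)$. Then $P(ut^iv)=g(x^{i+1}-x^{n+1})$. This is nonzero for $i<n$ and zero for $i=n$, contrary to Fact \ref{fact:dieu}.
\end{proof}

\section{General Two-way QFA's}

Two computation paths of a 2QFA interfere only if they have written the same string of register symbols. With one non-halting symbol, this string reveals only the elapsed time. With two, it can spell out a noncommutative monomial.

\begin{theorem}\label{thm:general}
$L_{free}$ is recognized with cutpoint $0$ by a 2QFA with rational amplitudes and $|\Omega_n|=2$, which halts within $4|w|+2$ steps. Hence $\Sn\subsetneq\cl{2NQAL}$.
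\end{theorem}

\begin{proof}
Let $\Omega_n=\{x,y\}$ and $\Omega_a=\{a\}$. We first describe a finite-state program with integer weights. Each step writes one register symbol. A longer string is written in consecutive steps on the same cell, and the head moves in the last of them. All weights are $1$ unless stated otherwise. The scanned letter is denoted $(\alpha,\beta,s)$, and $\beta^R$ is the reversal of $\beta$.

\begin{enumerate}
\item Initially, on $\cent$, write $x$ and move right.
\item On the first letter, and on each letter reached just after passing a block, split into two paths. One \emph{passes} the block beginning there, and the other \emph{selects} it.
\item When passing a block, write $\alpha$ on each of its letters and move right.
\item In the selected block, write $\beta$ on each non-closing letter and move right. On the closing letter, write $\beta\beta^R$, multiply the weight by $s$, and move left.
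\item Continue leftward, writing $\beta^R$ on each letter, until a closing letter or $\cent$ is reached. From that point on, write $\alpha$ on each letter and move left.
\item On returning to $\cent$, write $a$ and enter a fixed final state without moving.
\end{enumerate}
There are no transitions on $\dollar$. By recording the last move in the state, we may assume that the state entered determines the move.

The path that selects $t_i$ has weight $\epsilon(t_i)$ and writes $x\,u_i\,u_i^R\,a$. No other paths write $a$, and all these paths end in the same configuration. The map $u\mapsto xuu^Ra$ is injective. So the total weight of the register string $xuu^Ra$ is the coefficient $P_u(w)$ of $u$ in $P(w)$.

Let $B_\sigma$ be the table of weights on symbol $\sigma$. Its columns are indexed by states, and its rows by pairs of a state and a symbol in $\{x,y,a\}$. Apply Lemma \ref{lem:dilation} over $\Q$, and use the entries of $cB_\sigma$ as amplitudes. Give each row of $C_\sigma$ its own rejecting register symbol, which is written while entering a fixed state without moving.

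For each register symbol, the state entered determines the move. Hence $\sum_\omega E_\omega^\dagger E_\omega$ has no entries between different cells. Its block at a cell holding $\sigma$ is $c^2B_\sigma^\T B_\sigma+C_\sigma^\T C_\sigma=I$. We have thus defined a 2QFA, and its acceptance probability is
\[
\sum_{u\in\{x,y\}^+}c^{\,4|u|+4}\,P_u(w)^2 .
\]
This is nonzero exactly when $P(w)\neq0$. The time bound holds because the program spends at most two steps on a letter in each direction. The last claim follows from Corollary \ref{cor:main} and Theorem \ref{thm:free}.
\end{proof}

By Lemma \ref{lem:upper}, one non-halting symbol would not suffice. We next bound the error, using the restart technique of \cite{AW02,YS10b}.

\begin{theorem}\label{thm:bounded}
Let $L\in\cl{2NQAL}_\Q$ and $\varepsilon>0$. There is a 2QFA with rational amplitudes that halts with probability $1$, never accepts a nonmember of $L$, and accepts each member with probability at least $1-\varepsilon$.
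\end{theorem}

\begin{proof}
Let $\mathcal M$ recognize $L$ with cutpoint $0$, with real amplitudes that are integer multiples of $1/b$. Put $N=|Q|(|w|+2)$. Consider the span of the vectors reached by non-halting register strings of length at most $t$. It grows strictly with $t$ until it stabilizes, so it is stable from $t=N-1$ on. If $w\in L$, some accepting register string of length at most $N$ therefore has nonzero probability. That probability is at least $b^{-2N}$.

We can add classical steps to a 2QFA by giving each new transition its own register symbol, which also identifies the old state and the scanned symbol. Such steps cause no interference and contribute only diagonal terms to $\sum_\omega E_\omega^\dagger E_\omega$. The amplitudes $\frac35$ and $\frac45$ provide a coin that shows heads with probability $\frac9{25}$.

The new machine works in rounds. Each round begins on $\cent$ with a coin toss.
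\begin{enumerate}
\item On heads, it runs $\mathcal M$ with every $E_\omega$ multiplied by $\frac35$. In each step, a further transition of amplitude $\frac45$ abandons the round. The rejecting symbols of $\mathcal M$ are made non-halting. They now lead to new copies of the states, from which the round is also abandoned.
\item On tails, it crosses the tape and tosses $k$ coins on every cell. It rejects if all of them show heads, and abandons the round otherwise.
\end{enumerate}
To abandon a round, the machine walks left to $\cent$ by classical steps and starts a new one.

Each round ends with probability $1$, and rejects with the positive probability $\frac{16}{25}(\frac9{25})^{k(|w|+2)}$. It never accepts a nonmember. It accepts a member with probability at least $\frac9{25}(\frac3{5b})^{2N}$. For members, the ratio of rejection to acceptance is therefore at most
\[
\tfrac{16}{9}\Bigl[\bigl(\tfrac9{25}\bigr)^k\bigl(\tfrac{5b}3\bigr)^{2|Q|}\Bigr]^{|w|+2}.
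\]
For a sufficiently large constant $k$, this is at most $\varepsilon$ for all $w$.
\end{proof}

\begin{corollary}\label{cor:separation}
A 2QFA with rational amplitudes recognizes $L_{free}$ with arbitrarily small one-sided error. No 2KWQFA, and no 2QFA with a classical head, recognizes $L_{free}$ with one-sided error on either side, even if arbitrary amplitudes and unbounded error are allowed.
\end{corollary}

\begin{proof}
The first claim follows from Theorems \ref{thm:general} and \ref{thm:bounded}. A machine as in the second claim would recognize $L_{free}$ with cutpoint $0$, or would recognize its complement after acceptance and rejection are exchanged. Corollary \ref{cor:main} and Theorem \ref{thm:free} exclude both possibilities.
\end{proof}

\section{Concluding Remarks}

The identity $\cl{NQL}=\Sn$ survives the addition of a two-way head if the machine is of the Kondacs-Watrous type, or if the head is classical. It fails when a quantum head is combined with general measurements. For finite automata with one-sided error, this confirms the conjecture of \cite{YS11} that the general model is stronger than its predecessors.

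Watrous \cite{Wa99} proved that $\cl{NQSPACE}(s)=\text{co-C}_=\cl{SPACE}(s)$ for space-constructible $s=\Omega(\log n)$. For constant space, it is shown in \cite{YS10} that $\text{co-C}_=\cl{SPACE}(1)$ lies in both $\Sn$ and $\cl{NQSPACE}(1)$, and the strictness of the second inclusion is left open. A 2QFA with rational amplitudes is a constant-space quantum Turing machine in the sense of \cite{YS11}. Theorems \ref{thm:free} and \ref{thm:general} therefore settle the question for that model.

\begin{corollary}
$\text{\rm co-C}_=\cl{SPACE}(1)\subsetneq\cl{NQSPACE}(1)$.
\end{corollary}

By Lemma \ref{lem:field}, every language in $\Sn$ is described by finitely many rational functions with integer coefficients. So $\Sn$ is countable and contains only decidable languages, which answers questions recorded in \cite{YS10,Ya16}. We claim no novelty for this elementary argument, but Corollary \ref{cor:main} extends its conclusion to $\cl{2NQL}$ and $\cl{2NQCL}$. The case $k=1$ of Theorem \ref{thm:hierarchy} shows that real weights yield more supports than rational weights. We believe that this question goes back to Salomaa and Soittola \cite{SS78}.

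We have separated $\cl{2NQAL}$ from $\Sn$, but have not characterized it. The following questions remain.

\begin{openproblem}
Can a general 2QFA whose head never moves left recognize a language outside $\Sn$ with cutpoint $0$? The machine of Theorem \ref{thm:general} reverses direction once.
\end{openproblem}

\begin{openproblem}
Is $\Sn$ contained in $\cl{2NQAL}_\Q$?
\end{openproblem}

\begin{openproblem}
Is $L_{free}$, or its complement, stochastic?
\end{openproblem}

\end{document}
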